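# Call-by-value Böhm trees and Taylor expansion: a proof by equivariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerinec, Manzonetto and Pagani proved that, in the call-by-value λ-calculus with permutation rules, the normal form of the Taylor expansion of a term is the normalized Taylor expansion of its Böhm tree. We give a short, self-contained proof. Addresses in a syntax tree act both on λ-terms and on sets of resource terms, by contracting the redexes found there. Once 0-redexes are discarded, the Taylor expansion commutes exactly with this action. The theorem is then a single chain of equalities.

## 1. Introduction

Ehrhard and Regnier showed that Taylor expansion commutes with normalization in the call-by-name λ-calculus [ER06, ER08]. The call-by-value analogue is the main theorem of Kerinec, Manzonetto and Pagani [KMP20, Theorem 4.11]:

$$\mathrm{NF}(\mathcal T(M))=\mathcal T^\circ(\mathrm{BT}(M)).$$

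It concerns Ehrhard's Taylor expansion [Ehr12], taken as a set, and the calculi with permutation rules of Carraro and Guerrieri [CG14].

### Known proofs

The difficulty is that one redex of $M$ may have many copies in a resource term $s\in\mathcal T(M)$. Contracting one copy can produce a term that lies in no Taylor expansion. The proof in [KMP20] has the following stages.

1. Each step on λ-terms is simulated forwards and backwards by resource reductions (Lemmas 4.3 and 4.4).
2. Hence $\mathrm{NF}(\mathcal T(M))$ is invariant under reduction of $M$ (Corollary 4.5).
3. A resource step is lifted to a step on λ-terms, and its result is reduced back into a Taylor expansion (Lemma 4.9(1)).
4. This lifting is iterated, by induction on a longest reduction (Lemma 4.9(2)).
5. Normal resource terms are compared with approximants (Lemmas 4.9(4) and 4.10(1)). This uses a coherence relation, a grammar of normal resource terms, and joins of approximants.

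I know of no shorter proof of this theorem. Later work treats other or more general calculi.

- Dufour and Mazza [DM24] prove a commutation theorem for a general calculus and transfer it along suitable embeddings.
- Chardonnet, Chouquet and Kerinec [CCK26] treat the distant Bang calculus and deduce a theorem for call-by-value with explicit substitutions. They use a parallel resource reduction, simulations in both directions, and analogues of stages 2 and 4.
- Cerda and Vaux Auclair [CV23] derive the call-by-name theorem from a simulation of infinitary reduction.

Two ideas from call-by-name are antecedents of this paper. Vaux [Vau19] and Olimpieri and Vaux Auclair [OV22] iterate one operator, hereditary head reduction, defined on both calculi and commuting with Taylor expansion. Cerda and Vaux Auclair [CV25] study a uniform resource reduction, which fires corresponding redexes together, in order to prove conservativity.

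### What is new

The theorem is that of [KMP20], at full strength. The contribution is its proof.

We use one operator for each address $p$ and prove the equation

$$p\cdot E(M)=E(p\cdot M),$$

where $E(M)$ is the part of $\mathcal T(M)$ without 0-redexes. On λ-terms these operators generate *all* reductions, so there is no strategy whose completeness must be proved. On resource terms they are defined without reference to any λ-term, and they reach every normal form. The equation therefore gives both inclusions of the theorem at once.

We keep the check of the three rewrite rules from stage 1. The two simulations become one equation. Stages 2 and 3 disappear, and stage 4 becomes a short observation about resource terms alone. Stage 5 is proved without coherence, joins or a grammar of normal resource terms. Confluence of the λ-calculus is never used.

The only background fact needed is that resource normal forms are well defined, which the statement of the theorem already presupposes. It is reproved in the appendix, so no result is imported.

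## 2. Definitions and statement

The definitions are those of [KMP20]. Terms are taken up to α-conversion, and bound variables are renamed to avoid capture.

### λ-terms and approximants

Let $\Lambda$ be the set of λ-terms, and $\Lambda_\bot$ the set of λ-terms that may contain a constant $\bot$. The *values* $V$ are the variables, the abstractions and $\bot$. Reduction is the contextual closure of the rules

$$
\begin{array}{ll}
(\beta_v)& (\lambda x.P)V\to P[x:=V],\\
(\sigma_1)& (\lambda x.P)QR\to(\lambda x.PR)Q,\\
(\sigma_3)& V((\lambda x.P)Q)\to(\lambda x.VP)Q.
\end{array}
$$

A *redex* is an instance of a left-hand side. We write $\twoheadrightarrow$ for reduction in zero or more steps.

Let $\sqsubseteq$ be the context-closed preorder generated by $\bot\sqsubseteq V$ for all values $V$. The set $\mathcal A$ of *approximants* is given by the following grammar, where $k\ge0$:

$$
A::=B\mid C,\qquad B::=x\mid\lambda x.A\mid\bot\mid xBA_1\cdots A_k,\qquad C::=(\lambda x.A)(yBA_1\cdots A_k).
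$$

For $M\in\Lambda$, put

$$\mathcal A(M)=\{A\in\mathcal A : A\sqsubseteq N\text{ for some }N\text{ with }M\twoheadrightarrow N\}.$$

The Böhm tree $\mathrm{BT}(M)$ is the supremum of $\mathcal A(M)$ and can be identified with that set.

### Resource terms

*Resource values* and *simple terms* are given by

$$v::=x\mid\lambda x.s,\qquad\qquad s,t,r::=st\mid[v_1,\dots,v_n]\quad(n\ge0).$$

A *bag* $b=[v_1,\dots,v_n]$ is a multiset, of *size* $n$. The set $s\langle b/x\rangle$ consists of the terms obtained by replacing the free occurrences of $x$ in $s$ by the members of $b$ along a bijection. It is empty if there is no such bijection. The rules rewrite a term to a finite set of *results*:

$$
\begin{array}{ll}
(\beta_r)& [\lambda x.s]\,b\to s\langle b/x\rangle,\\
(\sigma_1)& [\lambda x.s]\,t\,r\to\{[\lambda x.sr]\,t\},\\
(\sigma_3)& [v]([\lambda x.s]\,t)\to\{[\lambda x.[v]s]\,t\},\\
(0)& [v_1,\dots,v_n]\,t\to\emptyset\qquad(n\neq1).
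\end{array}
$$

A step $s\to X$ applies a rule to one subterm occurrence of $s$. The set $X$ is obtained by putting each result in place of that occurrence.

The unqualified word *redex* refers to the first three rules. A left-hand side of the last rule is a *0-redex*. A term is *clean* if it contains no 0-redex, and *normal* if it is clean and contains no redex. Let $\mathcal N$ be the set of normal simple terms. Write $s\succ t$ if $s\to X$ for some $X$ containing $t$.

Normal forms are defined by termination and confluence of resource reduction [CG14], which we use in the following form.

**Fact.** *There is no infinite chain $s_0\succ s_1\succ\cdots$. There is a unique map $\mathrm{nf}$ from simple terms to finite subsets of $\mathcal N$ such that, writing $\mathrm{NF}(X)=\bigcup_{t\in X}\mathrm{nf}(t)$,*

$$\mathrm{nf}(s)=\{s\}\ \text{ if }s\in\mathcal N,\qquad\qquad \mathrm{nf}(s)=\mathrm{NF}(X)\ \text{ whenever }s\to X.$$

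### Taylor expansion

For a set $U$ of resource values, let $!U$ be the set of all bags with members in $U$, including $[\,]$. Write $\lambda x.X=\{\lambda x.s:s\in X\}$. The Taylor expansion is defined by

$$
\mathcal T(x)={!\{x\}},\qquad \mathcal T(\bot)=\{[\,]\},\qquad \mathcal T(\lambda x.P)={!(\lambda x.\mathcal T(P))},
$$
$$
\mathcal T(PQ)=\{st:s\in\mathcal T(P),\ t\in\mathcal T(Q)\}.
$$

The normalized expansion $\mathcal T^\circ$ of an approximant has the same first three clauses, with $\mathcal T^\circ$ in place of $\mathcal T$, and

$$
\begin{aligned}
\mathcal T^\circ(xBA_1\cdots A_k)&=\{[x]\,t_0\cdots t_k: t_0\in\mathcal T^\circ(B),\ t_i\in\mathcal T^\circ(A_i)\text{ for }1\le i\le k\},\\
\mathcal T^\circ((\lambda x.A)A')&=\{[\lambda x.s]\,t: s\in\mathcal T^\circ(A),\ t\in\mathcal T^\circ(A')\}.
\end{aligned}
$$

Finally, $\mathcal T^\circ(\mathrm{BT}(M))=\bigcup_{A\in\mathcal A(M)}\mathcal T^\circ(A)$.

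**Theorem.** *For every $M\in\Lambda$, we have $\mathrm{NF}(\mathcal T(M))=\mathcal T^\circ(\mathrm{BT}(M))$.*

## 3. The proof

### 3.1 The clean expansion

For $M\in\Lambda_\bot$, let $E(M)$ be the set of clean elements of $\mathcal T(M)$. This variant is mentioned and set aside in [KMP20, Remark 3.12]. It obeys the same recursion as $\mathcal T$, except that $E(PQ)=E(P)\mathbin{@}E(Q)$, where

$$X\mathbin{@}Y=\{st: s\in X,\ t\in Y,\ s\text{ is an application or a bag of size }1\}.$$

Three properties are immediate.

- **(E1)** $\mathrm{NF}(\mathcal T(M))=\mathrm{NF}(E(M))$, because a term that is not clean rewrites to $\emptyset$.
- **(E2)** $E(A)=\mathcal T^\circ(A)$ for $A\in\mathcal A$, because $E$ satisfies the clauses defining $\mathcal T^\circ$.
- **(E3)** $M\sqsubseteq N$ implies $E(M)\subseteq E(N)$, because $[\,]\in E(V)$ for every value $V$ and the recursion is monotone.

**Lemma 1 (the root).**

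*(a) Let $M\in\Lambda_\bot$ and $s\in E(M)$. Then $s$ is a redex if and only if $M$ is a redex.*

*(b) Let $M\in\Lambda$ be a redex with contractum $N$. The clean results of contracting the elements of $E(M)$ at the root form exactly $E(N)$.*

*Proof.* (a) The term $s$ is a bag exactly when $M$ is a value. Since $s$ is clean, a bag in function position has size 1. So $s$ has the form $[v]\,t$ exactly when $M$ has the form $VQ$, and $s$ has the form $[\lambda x.s']\,t$ exactly when $M$ has the form $(\lambda x.P)Q$. In both calculi, being a redex is the same combination of these conditions on a term and its two immediate subterms.

(b) In the first two cases, $s,t,r$ and $[v]$ range over $E(P),E(Q),E(R)$ and the bags of size 1 in $E(V)$, respectively.

*Rule $\sigma_1$.* The elements of $E((\lambda x.P)QR)$ are the terms $[\lambda x.s]\,t\,r$. Their results are the terms $[\lambda x.sr]\,t$. The clean ones are those with $sr\in E(P)\mathbin{@}E(R)$, and these form $E((\lambda x.PR)Q)$.

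*Rule $\sigma_3$.* The elements of $E(V((\lambda x.P)Q))$ are the terms $[v]([\lambda x.s]\,t)$. Their results $[\lambda x.[v]s]\,t$ form $E((\lambda x.VP)Q)$.

*Rule $\beta_v$.* Let $M=(\lambda x.P)V$, and write $E(V)={!U}$. For a set $X$ of simple terms or of resource values, let $X^*$ consist of all terms obtained from an element of $X$ by replacing each free occurrence of $x$, independently, by an element of $U$.

The elements of $E(M)$ are the terms $[\lambda x.s]\,b$ with $s\in E(P)$ and $b\in{!U}$. Their results form $E(P)^*$, because every choice of replacements is supplied by some bag $b$.

The operation $*$ commutes with $!$ and with $\lambda y$ for fresh $y$. It commutes with $@$, because it preserves the sizes of bags. Moreover $E(x)^*={!U}=E(V)$, and $E(z)^*=E(z)$ for $z\ne x$. By induction on $P$ we get $E(P)^*=E(P[x:=V])$. ∎

### 3.2 The action of addresses

An *address* is a word over $\{1,2,3\}$. In either calculus, the address of a subterm occurrence records the path to it from the root. We write 1 on entering the function of an application, 2 on entering its argument, and 3 on entering the body of an abstraction. **Entering a bag is not recorded.**

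A λ-term has at most one subterm at each address. A simple term may have several redexes at one address. They are pairwise disjoint, because a redex is an application and so its strict subterms have longer addresses.

Let $p$ be an address.

- For $M\in\Lambda$, the term $p\cdot M$ is obtained by contracting the redex at $p$. If there is none, $p\cdot M=M$.
- For a clean term $s$, the set $p\cdot s$ consists of the clean results of contracting all redexes at $p$ simultaneously. If there is none, $p\cdot s=\{s\}$.
- For a set $X$ of clean terms, $p\cdot X=\bigcup_{s\in X}p\cdot s$.

For example, take

$$s=\big[\,\lambda y.[\lambda x.[x]][y],\ \ \lambda y.[\lambda x.[\,]][\,]\,\big]\in E(\lambda y.(\lambda x.x)y).$$

Both redexes have address 3. Contracting only one gives a term in no Taylor expansion, whereas $3\cdot s=\{[\lambda y.[y],\lambda y.[\,]]\}\subseteq E(\lambda y.y)$.

A finite sequence $w$ of addresses acts by applying its entries in turn. By definition of reduction, **the terms $w\cdot M$ are exactly the reducts of $M$.**

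**Lemma 2 (equivariance).** *For every $M\in\Lambda$ and every address $p$, we have $p\cdot E(M)=E(p\cdot M)$. Hence the same holds for finite sequences of addresses.*

*Proof.* We use induction on $p$. The only simple subterm of $s$ at the empty address is $s$ itself. So for empty $p$ the claim follows from Lemma 1(b) if $M$ is a redex, and from Lemma 1(a) otherwise.

For nonempty addresses, the definitions give the following matching identities, where $X,Y$ are sets of clean terms:

$$
\begin{array}{ll}
1q\cdot(PQ)=(q\cdot P)\,Q,\qquad & 1q\cdot(X\mathbin{@}Y)=(q\cdot X)\mathbin{@}Y,\\
2q\cdot(PQ)=P\,(q\cdot Q), & 2q\cdot(X\mathbin{@}Y)=X\mathbin{@}(q\cdot Y),\\
3q\cdot(\lambda x.P)=\lambda x.(q\cdot P), & 3q\cdot{!(\lambda x.X)}={!(\lambda x.(q\cdot X))}.
\end{array}
$$

For the first line, note that $q$ turns a bag only into bags of the same size. So an element of $X$ that is rejected by $@$ contributes to neither side. For the third line, note that the members of a bag are chosen independently and rewritten independently.

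If $p\cdot M$ has one of the three forms in the left column, the induction hypothesis for $q$ gives the claim. Otherwise neither $M$ nor any element of $E(M)$ has a subterm at $p$, and both sides equal $E(M)$. ∎

**Lemma 3 (addresses reach all normal forms).** *For every set $X$ of clean terms,*

$$\mathrm{NF}(X)=\bigcup_w\,(w\cdot X)\cap\mathcal N,$$

*where $w$ ranges over finite sequences of addresses.*

*Proof.* The redexes of a clean term $s$ at $p$ are disjoint, so they can be contracted one after another. The results that we discard have empty normal form. The Fact therefore gives $\mathrm{NF}(p\cdot s)=\mathrm{nf}(s)$. Hence $(w\cdot X)\cap\mathcal N\subseteq\mathrm{NF}(w\cdot X)=\mathrm{NF}(X)$.

Conversely, let $s$ be clean and $a\in\mathrm{nf}(s)$. We show by well-founded induction along $\succ$ that $a\in w\cdot s$ for some $w$. If $s$ is normal, take $w$ empty. Otherwise $s$ has a redex, at some address $p$. Then $a\in\mathrm{nf}(t)$ for some $t\in p\cdot s$. This $t$ is clean and is reached from $s$ in at least one step, so $a\in w'\cdot t$ for some $w'$. Take $w$ to be $p$ followed by $w'$. ∎

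### 3.3 Normal elements of an expansion

**Lemma 4.** *For every $N\in\Lambda$,*

$$E(N)\cap\mathcal N=\bigcup\{E(A):A\in\mathcal A,\ A\sqsubseteq N\}.$$

*Proof.* We first restate the grammar of approximants for applications:

$$PQ\in\mathcal A\iff P,Q\in\mathcal A,\ \ P\ne\bot,\ \text{ and }PQ\text{ is not a redex.}\tag{†}$$

Indeed, both sides imply that $P,Q\in\mathcal A$ and $P\neq\bot$. Given this, both sides hold in the same cases:

| Form of $P$ | Both sides hold |
|---|---|
| $x$ | exactly when $Q$ is a $B$-term |
| $\lambda x.A$ | exactly when $Q$ has the form $yBA_1\cdots A_k$ |
| $xBA_1\cdots A_k$ | always |
| a $C$-term | never |

($\supseteq$) By (E3), it suffices to show that $E(A)\subseteq\mathcal N$ for $A\in\mathcal A$. We use induction on $A$. The cases of values are immediate. An element of $E(PQ)$ is clean and has normal immediate subterms, and it is not a redex by (†) and Lemma 1(a).

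($\subseteq$) We use an analogue of the classical direct approximant (see [Bar84, §14.3]). Define $\omega(N)\sqsubseteq N$ by

$$
\omega(x)=x,\qquad\omega(PQ)=\omega(P)\,\omega(Q),\qquad
\omega(\lambda x.P)=\begin{cases}\lambda x.\omega(P)&\text{if }\omega(P)\in\mathcal A,\\ \bot&\text{otherwise.}\end{cases}
$$

It suffices to prove the following by induction on $N$:

$$a\in E(N)\cap\mathcal N\quad\Longrightarrow\quad\omega(N)\in\mathcal A\ \text{ and }\ a\in E(\omega(N)).\tag{‡}$$

The case of a variable is trivial.

Let $N=\lambda x.P$. Then $\omega(N)$ is both a value and an approximant, which settles the case $a=[\,]$. If $a=[\lambda x.a_1,\dots,\lambda x.a_n]$ with $n\ge1$, the induction hypothesis gives $\omega(P)\in\mathcal A$ and $a_i\in E(\omega(P))$ for all $i$. So $a\in E(\omega(N))$.

Let $N=PQ$ and $a=st$. The induction hypothesis gives $\omega(P),\omega(Q)\in\mathcal A$, with $s\in E(\omega(P))$ and $t\in E(\omega(Q))$. Since $a$ is clean, we have $a\in E(\omega(N))$ and $s\ne[\,]$, so $\omega(P)\ne\bot$. Since $a$ is not a redex, neither is $\omega(N)$, by Lemma 1(a). Hence $\omega(N)\in\mathcal A$ by (†). ∎

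### 3.4 Proof of the theorem

$$
\begin{aligned}
\mathrm{NF}(\mathcal T(M))
&=\bigcup_w\,(w\cdot E(M))\cap\mathcal N &&\text{by (E1) and Lemma 3}\\
&=\bigcup_w\,E(w\cdot M)\cap\mathcal N &&\text{by Lemma 2}\\
&=\bigcup_{M\twoheadrightarrow N}E(N)\cap\mathcal N &&\text{since the }w\cdot M\text{ are the reducts of }M\\
&=\bigcup_{A\in\mathcal A(M)}E(A) &&\text{by Lemma 4}\\
&=\mathcal T^\circ(\mathrm{BT}(M)) &&\text{by (E2).}\qquad\blacksquare
\end{aligned}
$$

## 4. Two consequences

The proof of the theorem is complete. We add two short corollaries. The first recovers [KMP20, Corollary 4.12].

For $P\in\Lambda_\bot$, define a simple term $\ell(P)$ by

$$\ell(\bot)=[\,],\qquad\ell(x)=[x],\qquad\ell(\lambda x.P)=[\lambda x.\ell(P)],\qquad\ell(PQ)=\ell(P)\,\ell(Q).$$

Induction on $P$ shows that $\ell(P)\in\mathcal T(P)$, and that $\ell(P)\in\mathcal T(Q)$ implies $P\sqsubseteq Q$. An approximant $A$ never has $\bot$ in function position, so $\ell(A)\in E(A)$.

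**Corollary 5.** *An approximant $A$ belongs to $\mathcal A(M)$ if and only if $\ell(A)\in\mathrm{NF}(\mathcal T(M))$. Moreover, $\mathrm{BT}(M)=\mathrm{BT}(N)$ if and only if $\mathrm{NF}(\mathcal T(M))=\mathrm{NF}(\mathcal T(N))$.*

*Proof.* If $A\in\mathcal A(M)$, the theorem gives $\ell(A)\in E(A)\subseteq\mathrm{NF}(\mathcal T(M))$. Conversely, if $\ell(A)\in\mathrm{NF}(\mathcal T(M))$, then $\ell(A)\in E(A')$ for some $A'\in\mathcal A(M)$. So $A\sqsubseteq A'$, and $A\in\mathcal A(M)$. Thus $\mathrm{NF}(\mathcal T(M))$ determines $\mathcal A(M)$. By the theorem, $\mathcal A(M)$ also determines $\mathrm{NF}(\mathcal T(M))$. ∎

The second corollary says that one fixed schedule of addresses computes the Böhm tree of every term. It also gives the directedness of $\mathcal A(M)$, which [KMP20, Proposition 2.7] derives from confluence of the λ-calculus.

**Corollary 6.** *Let $p_1,p_2,\dots$ contain every address infinitely often. Put $M_0=M$ and $M_k=p_k\cdot M_{k-1}$. For each $A\in\mathcal A(M)$ and all sufficiently large $k$, we have $A\sqsubseteq\omega(M_k)\in\mathcal A(M)$. In particular, $\mathcal A(M)$ is empty or directed.*

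*Proof.* The induction in Lemma 3 can follow any such schedule. A clean term that is not normal stays fixed until the address of one of its redexes occurs. The rest of the schedule still contains every address infinitely often. A normal term stays fixed forever.

By Lemma 2, each element of $\mathrm{NF}(E(M))$ therefore lies in $E(M_k)$ for all large $k$. Apply this to $\ell(A)$. Then (‡) gives $\omega(M_k)\in\mathcal A(M)$ and $\ell(A)\in E(\omega(M_k))$, so $A\sqsubseteq\omega(M_k)$. ∎

## Appendix. Resource normal forms are well defined

The Fact is a known result, which [KMP20] quotes from [CG14] in order to define $\mathrm{NF}$. We include a proof by the standard method of termination and local confluence.

Write $F\langle s\rangle$ for either $s\,r$ or $[v]\,s$. Both σ-rules then read

$$F\langle[\lambda x.s]\,t\rangle\to\{[\lambda x.F\langle s\rangle]\,t\}.$$

**Termination.** Assign positive integer weights by

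$$|x|=1,\qquad|\lambda x.s|=|s|+1,\qquad|st|=|s|\,|t|,\qquad|[v_1,\dots,v_n]|=2\,|v_1|\cdots|v_n|.$$

Every constructor is strictly increasing in each argument, so it suffices to check that the rules lower the weight at the root.

Replacing one variable occurrence by $v$ multiplies a weight by at most $|v|$. So each result of $[\lambda x.s][v_1,\dots,v_n]$ weighs at most $|s|\prod_i|v_i|$, which is less than the weight of the redex.

Simple terms weigh at least 2, so $|F\langle s\rangle|=c|s|$ for some $c\ge2$ depending only on $F$. A σ-step therefore lowers the weight from $2c(|s|+1)|t|$ to $2(c|s|+1)|t|$. A 0-step has no results.

**Existence and uniqueness of nf.** We define $\mathrm{nf}$ by induction on weight. Suppose that it is defined, with the required properties, on all terms lighter than $s_0$. We must show that any two steps $s_0\to X_1$ and $s_0\to X_2$ satisfy $\mathrm{NF}(X_1)=\mathrm{NF}(X_2)$.

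If $s_0$ contains a 0-redex, so does every element of $X_1$ and $X_2$. Indeed, the applications displayed in the left-hand sides of the first three rules are not 0-redexes, and every other application survives in each result, with any bag in its function position keeping its size. So both normal forms are empty.

Otherwise the steps contract two redexes, which we may assume distinct. By the induction hypothesis, it suffices to rewrite the elements of $X_1$ and of $X_2$ so as to obtain the same set. Steps at disjoint redexes commute. For nested redexes there are three cases.

1. *The outer redex is $[\lambda x.s]\,b$.* The inner redex lies in $s$ or in a member of $b$. Each result of the outer step contains exactly one copy of it, still a redex of the same kind. The inner step preserves the free occurrences of $x$ and the size of $b$. Contracting both redexes amounts, in either order, to choosing a bijection for the outer redex and, if the inner one is a $\beta_r$-redex, a bijection for it too. The same choices give the same term.

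2. *The outer redex is $F\langle[\lambda x.s]\,t\rangle$, and the inner one lies within $F$, $s$ or $t$.* The outer step only rearranges these parts, so the two steps commute.

3. *The outer redex is $F\langle[\lambda x.s]\,t\rangle$, and the inner one is $[\lambda x.s]\,t$.* If $t$ is a bag, both sides lead to $\{F\langle s'\rangle:s'\in s\langle t/x\rangle\}$, since $x$ is not free in $F$. Otherwise $t=[\lambda y.s']\,t'$, and both sides lead to $[\lambda y.[\lambda x.F\langle s\rangle]\,s']\,t'$. This takes one σ-step after the outer step, and two σ-steps after the inner one.

This proves the Fact. The reduction on finite sets in [KMP20] replaces one element by the results of a step from it. It preserves $\mathrm{NF}$, so the normal form defined there is the one defined here. ∎

## References

- **[Bar84]** Barendregt. *The Lambda Calculus: Its Syntax and Semantics.* Revised edition, North-Holland, 1984.
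- **[CCK26]** Chardonnet, Chouquet and Kerinec. Approximation theory for distant Bang calculus. arXiv:2601.05199, 2026.
- **[CG14]** Carraro and Guerrieri. A semantical and operational account of call-by-value solvability. *FoSSaCS 2014*, LNCS 8412, 103–118.
- **[CV23]** Cerda and Vaux Auclair. Finitary simulation of infinitary β-reduction via Taylor expansion, and applications. *Logical Methods in Computer Science* 19(4), 2023. arXiv:2211.05608.
- **[CV25]** Cerda and Vaux Auclair. How to play the Accordion: uniformity and the (non-)conservativity of the linear approximation of the λ-calculus. *STACS 2025.* Extended version, arXiv:2305.02785.
- **[DM24]** Dufour and Mazza. Böhm and Taylor for all! *FSCD 2024*, LIPIcs 299, 29:1–29:20.
- **[Ehr12]** Ehrhard. Collapsing non-idempotent intersection types. *CSL 2012*, LIPIcs 16, 259–273.
- **[ER06]** Ehrhard and Regnier. Böhm trees, Krivine's machine and the Taylor expansion of lambda-terms. *CiE 2006*, LNCS 3988, 186–197.
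- **[ER08]** Ehrhard and Regnier. Uniformity and the Taylor expansion of ordinary lambda-terms. *Theoretical Computer Science* 403, 347–372, 2008.
- **[KMP20]** Kerinec, Manzonetto and Pagani. Revisiting call-by-value Böhm trees in light of their Taylor expansion. *Logical Methods in Computer Science* 16(3), 6:1–6:26, 2020. arXiv:1809.02659.
- **[OV22]** Olimpieri and Vaux Auclair. On the Taylor expansion of λ-terms and the groupoid structure of their rigid approximants. *Logical Methods in Computer Science* 18(1), 2022. arXiv:2008.02665.
- **[Vau19]** Vaux. Normalizing the Taylor expansion of non-deterministic λ-terms, via parallel reduction of resource vectors. *Logical Methods in Computer Science* 15(3), 2019. arXiv:1706.04700.
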